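\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\def\Z{{\bf Z}}
\def\C{{\bf C}}
\def\R{{\bf R}}
\def\P{{\bf P}}
\def\k{\mathbf k}
\def\Af{\mathbb{A}}
\def\LL{\mathbb{L}}
\def\VV{\mathbb{V}}
\def\cQ{\mathscr{Q}}
\def\cU{\mathscr{U}}
\def\vx{\mathrm{v}}
\def\emptyset{\varnothing}
\def\setminus{\smallsetminus}
\def\bw#1{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rank}{rank}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}

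\begin{document}
\title[Piecewise isomorphisms of Gushel--Mukai varieties]
{Gushel--Mukai varieties: piecewise isomorphisms and birationalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debarre and Kuznetsov proved that smooth complex Gushel--Mukai varieties of dimension at least~3 which are period partners or dual are birational. We prove that they are piecewise isomorphic. More generally, if two smooth Gushel--Mukai varieties of dimensions $n\ge3$ and $n-2m$ have the same or dual Lagrangians, the first can be assembled, by cutting and pasting, from $4m$ affine spaces and the product of the second with $\Af^m$. In dimensions 4 and 6, piecewise isomorphism characterizes the period partners and duals of a very general Gushel--Mukai variety, but not of every one.

We also remove the smoothness assumption from the birationality theorem: it holds for all normal locally complete intersection Gushel--Mukai varieties and, for period partners, in all dimensions. Over non-closed fields the theorem fails, and we define a Witt class whose vanishing restores it for smooth period partners.
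\end{abstract}

\maketitle

\section{Introduction}

A Gushel--Mukai (GM) variety is obtained by cutting a cone over $\Gr(2,5)$, in the expected dimension, with a linear space and a quadric. If it is normal and a local complete intersection (lci), it determines a Lagrangian subspace $A\subset\bw3V_6$, where $V_6$ is a vector space of dimension~6. Two such varieties of the same dimension are \emph{period partners} if their Lagrangians are isomorphic, and \emph{dual} if the Lagrangian of one is isomorphic to the orthogonal $A^\perp\subset\bw3V_6^\vee$ of the Lagrangian of the other. We study here how much of their geometry these varieties share.

Debarre and Kuznetsov proved that smooth complex period partners or duals of dimension at least~3 are birational (\cite[Corollary~4.16 and Theorem~4.20]{DK1}), extending results of \cite{DIM1} on general threefolds. In dimensions 5 and 6, this only reflects the fact that all smooth GM varieties are rational. Later work compared invariants of these varieties, and allowed the dimensions to differ by an even number. The essential parts of their Hodge structures (\cite{DK2,DK3}), of their derived categories (\cite{KP1,KP2}), and of their rational Chow motives (\cite{FM}) agree. Very general dual GM surfaces are L-equivalent but not isomorphic (\cite{PS}; see also \cite{SZ}). Among singular GM varieties, general one-nodal threefolds and fourfolds are known to be birational to Verra varieties (see \cite{DIM2,GRZ}).

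We strengthen the conclusion of the birationality theorem and weaken its hypotheses. Two varieties are \emph{piecewise isomorphic}, written $Y\approx Y'$, if they have finite partitions into locally closed subvarieties that are isomorphic in pairs. This implies that they are birational and that they have the same class in the Grothendieck ring of varieties; equality of classes alone does not imply it (\cite{Bo}). Our main result (Theorem~\ref{th:main}) is that \emph{if $X$ and $X'$ are smooth complex GM varieties of dimensions $n\ge3$ and $n-2m\le n$, with isomorphic or dual Lagrangians, then}
\begin{equation}\label{eq:main}
X\approx (X'\times\Af^m)\sqcup C_{n,m},\qquad
C_{n,m}:=\bigsqcup_{i=0}^{m-1}\bigl(\Af^i\sqcup\Af^{i+2}\sqcup\Af^{n-2-i}\sqcup\Af^{n-i}\bigr).
\end{equation}
In particular, \emph{smooth period partners and duals of dimension $\ge3$ are piecewise isomorphic.} The case $m=1$ is a cut-and-paste version of a suggestion of Kuznetsov and Perry (\cite{KP1}), that $X$ should have a rationality construction in which $X'$ is blown up. Such a construction appears in \cite{DIM3} for general fourfolds containing a $\tau$-quadric surface.

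In Section~\ref{sec:fib}, we project two GM varieties to a common base, $\P^3$ or $\Gr(2,4)$. These fibrations in quadrics come from \cite[Section~4]{DK1}; see also \cite[Section~4.1]{D}. What we add is a comparison of \emph{all} their fibers, over the residue field of each point of the base and for an arbitrary Lagrangian. It rests on the fact that the equations of the two varieties are partial Legendre transforms of one another (Proposition~\ref{prop:key}). In Section~\ref{sec:class}, we sum over the base and obtain an identity in the Grothendieck ring which needs no assumption on the singularities (Theorem~\ref{th:class}).

Section~\ref{sec:pw} contains the proof of \eqref{eq:main} and a discussion of the converse. \emph{The smooth GM varieties that are piecewise isomorphic to a very general GM fourfold or sixfold are exactly its period partners and its duals} (Theorem~\ref{th:converse}). This is false for some special fourfolds and sixfolds (Proposition~\ref{prop:counter}). We do not prove a converse in odd dimensions.

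In Section~\ref{sec:bir}, we return to birationality. \emph{Normal lci complex GM varieties are birational if they are period partners, of any dimension, or if they are dual, of dimension $\ge3$} (Theorem~\ref{th:sing}). This is the whole class of varieties for which the two notions are defined in \cite{DK1}, and the bound on the dimension is sharp by \cite{PS}. Over a non-closed field, smooth period partners need not be birational (Remark~\ref{rem:real}), but they are when an explicit element of the Witt group vanishes (Theorem~\ref{th:field}). For duals over such a field, we obtain birationality only under the further assumption that one of them contains a line.

Two appendices contain the general tools. Appendix~\ref{app:quad} deals with quadratic functions on affine spaces. In Appendix~\ref{app:cancel}, we prove a cancellation property for piecewise isomorphisms of unirational varieties.

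\subsection{Notation and conventions}
The base field $\k$ has characteristic zero, and schemes are separated and of finite type over $\k$. We write $V_i$ for a vector space of dimension $i$ and $\P(V)$ for the space of lines in $V$. For $j<0$, the schemes $\Af^j$ and $\P^j$ are empty.

The relation $\approx$ only involves reduced structures, and it makes sense for constructible sets. We often use the following consequence of spreading out and Noetherian induction: if $Y$ and $Y'$ are schemes over $S$ and $Y_s\approx Y'_s$ over $\k(s)$ for every point $s\in S$, closed or not, then $Y\approx Y'$.

We write $[Y]$ for the class of $Y$ in the Grothendieck ring $K_0(\mathrm{Var}_\k)$ and set $\LL:=[\Af^1]$. The virtual Poincar\'e polynomial is a ring homomorphism $K_0(\mathrm{Var}_\k)\to\Z[t]$. Its value on $[Y]$ has leading term $ct^{2\dim(Y)}$, where $c$ is the number of geometric components of $Y$ of maximal dimension. In particular, $\Z[\LL]$ is a polynomial ring.

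Quadratic forms may be degenerate. The Witt class of a form is that of its non-degenerate part.

\section{GM intersections and their fibrations}\label{sec:fib}

\subsection{GM intersections}\label{ss:gm}
We recall the constructions of \cite[Section~3]{DK1}, in a form that treats $A$ and $A^\perp$ alike. Trivialize $\det(V_6)$, so that the wedge product is a symplectic form $\omega$ on $\VV:=\bw3V_6$. A {\sf Pl\"ucker Lagrangian} is a subspace of $\VV$ of the form $\bw3V_5$ (first kind) or $F_v:=v\wedge\bw2V_6$ with $v\neq0$ (second kind). The isomorphism $\bw3V_6\simeq\bw3V_6^\vee$ defined by $\omega$ exchanges the two kinds, preserves decomposable vectors, and takes any Lagrangian $A$ to $A^\perp$. For a Pl\"ucker Lagrangian $\Lambda$, the space $\VV/\Lambda=\Lambda^\vee$ is thus the exterior square of a 5-dimensional space, $V_5$ or $v^\perp$, and $\P(\VV/\Lambda)$ contains a Grassmannian $\Gr(2,5)$.

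Let $A\subset\VV$ be a Lagrangian and let $\kappa$ be a quadratic form on a vector space $K$. We set
\[
B:=A\cap\Lambda,\qquad \ell:=\dim(B),\qquad W:=(A/B)\oplus K,\qquad n:=5-\ell+\dim(K).
\]
The subspace $A/B\subset\VV/\Lambda$ is the annihilator of $B$. Choose a Pl\"ucker Lagrangian $\Lambda^c$ complementary to $\Lambda$. For $a=a_1+a_2\in A$, with $a_1\in\Lambda$ and $a_2\in\Lambda^c$, set $q(a):=\omega(a_1,a_2)$. This quadratic form descends to $A/B$. Denoting by $\mathsf C_K$ the cone with vertex $\P(K)$, we define
\[
M:=\mathsf C_K\Gr(2,5)\cap\P(W),\qquad X=X(A,\Lambda,\kappa):=M\cap\{q+\kappa=0\}.
\]
Another choice of $\Lambda^c$ changes $q$ by a Pl\"ucker quadric and gives the same $X$. We call $X$ a {\sf GM intersection} of expected dimension $n$. We also set
\[
\overline M:=\Gr(2,5)\cap\P(A/B),\qquad M^\sharp:=\Gr(3,V_6)\cap\P(B),\qquad X^\vx:=X\cap\P(K).
\]

We use the following results. Decomposable vectors are always taken over $\bar\k$.
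\begin{itemize}
\item Every normal lci GM variety is of the form $X(A,\Lambda,\kappa)$, with $\kappa$ non-degenerate and $\dim(K)\le1$. It has dimension $n$ and degree 10, and $M$ is geometrically irreducible of dimension $n+1$. Period partners (resp.\ duals) can be written with the same $A$ and with Pl\"ucker Lagrangians of the same kind (resp.\ of different kinds). See \cite[Section~2.4, Proposition~2.30, Theorem~3.6, Definitions~3.22 and~3.26]{DK1}.
\item If $A$ contains no decomposable vectors, then $\ell\le3$, and $X$ is a smooth GM variety whenever $\kappa$ is non-degenerate and $\dim(K)\le1$. Conversely, if $X$ is a smooth GM variety and either $n\ge3$ or $M^\sharp=\emptyset$, then $A$ contains no decomposable vectors (\cite[Propositions~2.22 and~2.24, Theorem~3.16]{DK1}).
\item Let $Y_A^{\ge j}:=\{[v]\in\P(V_6)\mid\dim(A\cap F_v)\ge j\}$. For any $A$, the set $Y_A^{\ge1}$ is a hypersurface or all of $\P(V_6)$, and $Y_A^{\ge2}$ is non-empty with all components of dimension $\ge2$. If $A$ contains no decomposable vectors, $Y_A^{\ge1}$ is a hypersurface (\cite[Appendix~B.1]{DK1}). The same holds for $Y_{A^\perp}^{\ge j}=\{V_5\mid\dim(A\cap\bw3V_5)\ge j\}$.
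\end{itemize}

\begin{lemm}\label{lem:hull}
Assume $\ell\le3$. The scheme $M$ is geometrically irreducible of dimension $n+1$ if and only if $M^\sharp$ is finite. In that case, $M_{\rm red}$ is stably rational.
\end{lemm}

\begin{proof}
We may assume $\ell\ge1$. As in \cite[Section~2]{SZ}, we compute the class of $\{(x,b)\in\Gr(2,5)\times\P(B)\mid b(x)=0\}$ through both projections. The Grassmannian has class $(1+\LL^2)[\P^4]$. Its hyperplane section defined by $b$ is a disjoint union of affine spaces, with class $(1+\LL^2)[\P^3]$, plus $\LL^4$ if $b\in M^\sharp$. This gives
\[
\LL^{\ell-1}[\overline M]=\LL^{\ell-1}(1+\LL^2)[\P^{4-\ell}]+\LL^4[M^\sharp].
\]
All components of $\overline M$ have dimension $\ge6-\ell$, so the first assertion follows by taking Poincar\'e polynomials. For the second, let $\cU$ be the tautological bundle on $\overline M$. The fibers of $\P_{\overline M}(\cU)\to\P^4$ are non-empty linear spaces, so the irreducible variety $\P_{\overline M}(\cU)_{\rm red}$ is rational.
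\end{proof}

\subsection{Pairs of GM intersections}\label{ss:pairs}
From now on, $X=X(A,\Lambda,\kappa)$ and $X'=X(A,\Lambda',\kappa')$ are GM intersections with the same $A$, and primed symbols refer to $X'$.

The formula $\tau(x+x')=\omega(x,x')$, for $x\in\Lambda$ and $x'\in\Lambda'$, defines a quadratic form $\tau$ on $A\cap(\Lambda+\Lambda')$. Up to sign, its Witt class is the Maslov index of the three Lagrangians (see \cite{LV}).

\begin{defi}\label{def:matched}
We set $h(X):=n+\dim(\Ker(\kappa))$ and we let $w(X,X')$ be the class of $\tau\oplus\kappa\oplus(-\kappa')$ in the Witt group of $\k$. We say that $X$ and $X'$ are {\sf matched} if $h(X)=h(X')$ and $w(X,X')=0$. We say that they are {\sf adjacent}, or that $\Lambda$ and $\Lambda'$ are, if $\Lambda\ne\Lambda'$ and $\Lambda\cap\Lambda'\ne0$.
\end{defi}

Assume $\Lambda\ne\Lambda'$. After exchanging $V_6$ and $V_6^\vee$ if necessary, we can write $V_6=V_4\oplus\k v_1\oplus\k v_2$ and $\Lambda=\bw3(V_4\oplus\k v_1)$, in such a way that one of the following holds:
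\[
\textup{(I)}\ \ \Lambda'=\bw3(V_4\oplus\k v_2),\qquad
\textup{(II)}\ \ \Lambda'=F_{v_1},\qquad
\textup{(III)}\ \ \Lambda'=F_{v_2}.
\]
The adjacent cases are (I) and (II). We write elements of $\VV$ as
\[
a=\xi+v_1\wedge\alpha+v_2\wedge\beta+v_1\wedge v_2\wedge u,\qquad
\xi\in\bw3V_4,\quad\alpha,\beta\in\bw2V_4,\quad u\in V_4,
\]
and we denote by $\xi u$ and $\alpha\beta$ the wedge products, with values in $\det(V_4)\simeq\k$. Then $\omega(a,a_0)=\xi u_0-\xi_0u+\alpha\beta_0-\alpha_0\beta$. We rename the components of $a$ as follows.
\[
\begin{array}{c|cccc}
&p&p^*&r&r^*\\\hline
\textup{(I)}&\beta&\alpha&u&\xi\\
\textup{(II)}&u&\xi&\beta&\alpha\\
\textup{(III)}&(\beta,u)&(\alpha,\xi)&0&0
\end{array}
\]
In each case, we get a decomposition $\VV=P\oplus P^\vee\oplus R\oplus R^\vee$ with
\[
\omega(a,a_0)=p^*p_0-p_0^*p+r^*r_0-r_0^*r,\qquad\Lambda=P^\vee\oplus R^\vee,\qquad\Lambda'=P\oplus R^\vee.
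\]
The subspaces $P\oplus R$ and $P^\vee\oplus R$ are Pl\"ucker Lagrangians, complementary to $\Lambda$ and $\Lambda'$ respectively. With these choices, $W\subset P\oplus R\oplus K$ and $W'\subset P^\vee\oplus R\oplus K'$, and
\begin{equation}\label{eq:qq}
q(a)=r^*r+p^*p,\qquad q'(a)=r^*r-p^*p\qquad\text{for all }a\in A.
\end{equation}
The form $\tau$ is $p^*p$ on $A_0:=A\cap\{r=0\}$.

\subsection{Comparison of the fibers}\label{ss:fibers}
We use the terminology of Appendix~\ref{app:quad}. A quadratic function $g$ on an affine space is \emph{centered} if it has a critical point. It then has a critical value $c(g)$, a Witt class $w(g)$, and a weight $h(g)$.

Let $F$ be a field extension of $\k$, let $r\in R_F$, and let $N\subset P_F$ be a vector subspace. We consider the affine spaces, possibly empty,
\[
E_{r,N}:=\{(p,r,y)\in W_F\mid p\in N\},\qquad E'_{r,N}:=\{(p^*,r,y')\in W'_F\mid p^*\in N^\perp\},
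\]
and we denote by $g_{r,N}$ and $g'_{r,N}$ the restrictions to them of $q+\kappa$ and $q'+\kappa'$.

\begin{prop}\label{prop:key}
The function $g:=g_{r,N}$ is centered if and only if $g':=g'_{r,N}$ is. In that case, $c(g)=c(g')$ and
\[
w(g)-w(g')=w(X,X')_F,\qquad h(g)-h(g')=h(X)-h(X')+2\dim(N)-\dim(P).
\]
\end{prop}

\begin{proof}
We may assume $F=\k$. Since $h(X)=5-\ell+h(\kappa)$, we may also assume $K=K'=0$. Let $A_r$ be the set of elements of $A$ with $R$-component $r$. If it is empty, so are $E_{r,N}$ and $E'_{r,N}$. Otherwise, let $\Gamma$, $E$, and $E'$ be its images in $P\oplus P^\vee$, $P$, and $P^\vee$. The direction of $\Gamma$ is the isotropic reduction of $A$ along $R^\vee$. It is Lagrangian, so $\dim(\Gamma)=\dim(P)$. The spaces $E$ and $E'$ are the fibers over $r$ of the maps $W\to R$ and $W'\to R$, which have the same image. Hence $\dim(E)-\dim(E')=h(X)-h(X')$.

We view $q$ and $q'$ as functions on $E$ and $E'$. For $a\in A_r$ and $a_0\in A_0$, the relation $\omega(a,a_0)=0$ reads $p^*p_0=p_0^*p+r_0^*r$. By \eqref{eq:qq}, we get
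\[
q(p+p_0)=q(p)+2p^*p_0+\tau(a_0).
\]
The quadratic part of $q|_E$ therefore has the same Witt class as $\tau$, and
\[
\Gamma=\{(p,p^*)\in E\times P^\vee\mid dq_p=2p^*|_{\vec E}\},
\]
because one inclusion holds and both sides have dimension $\dim(P)$. In particular, the fibers of $\Gamma\to E'$, whose dimension is $j:=\dim(P)-\dim(E')$, are translates of the kernel of that quadratic part.

We now apply Lemma~\ref{lem:phase} twice to the function $f(p,p^*):=q(p)-2p^*p$ on $E\times N^\perp$. Its critical locus in the direction $N^\perp$ is $(E\cap N)\times N^\perp$, where $f$ is the pullback of $g$. Its critical locus in the direction $\vec E$ is $\Gamma\cap\{p^*\in N^\perp\}$, where $f$ is the pullback of $g'$, by \eqref{eq:qq}. Thus $f$, $g$, and $g'$ are centered simultaneously. When they are, they have the same critical value and
\begin{align*}
w(f)&=w(g)=w(g')+w(\tau),\\
h(f)&=h(g)+2\dim(N^\perp)=h(g')+2j+(\dim(E)-j).
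\end{align*}
These are the required formulas.
\end{proof}

\begin{rema}\label{rem:closed}
If $\k$ is algebraically closed, $w(g)$ is just the parity of $h(g)$. Since $\dim(P)$ is even, the proposition with $r=0$ shows that $h(X)=h(X')$ then implies $w(X,X')=0$.
\end{rema}

Assume now that $X$ and $X'$ are adjacent. We define a variety $S\subset\P(R)$ and, for each $s\in S$, a subspace $N_s\subset P$ of dimension $\frac12\dim(P)$:
\[
\textup{(I)}\ \ S=\P(V_4),\quad N_{[u]}=u\wedge V_4;\qquad\qquad
\textup{(II)}\ \ S=\Gr(2,V_4),\quad N_{[V_2]}=V_2.
\]
The image of $a$ in $\VV/\Lambda$ is the bivector $\beta-v_1\wedge u$. Its image in $\VV/\Lambda'$ is $\alpha+v_2\wedge u$ in case~(I) and $\xi+v_2\wedge\beta$ in case~(II). It follows that for $r\ne0$, the vector $(p,r)$ is decomposable if and only if $s=[r]$ is in $S$ and $p\in N_s$. Likewise, $(p^*,r)$ is decomposable if and only if $s\in S$ and $p^*\in N_s^\perp$.

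Let $M^\circ\subset M$ and $X^\circ\subset X$ be the open subsets where $r\neq0$, and set $X^\infty:=X\setminus X^\circ$. The fiber of the linear projection $M^\circ\to S$ over $s=[r]$ is $E_{r,N_s}$, and the fiber of $X^\circ$ is the zero locus of $g_{r,N_s}$. The same holds for $X'$. Since $R=\VV/(\Lambda+\Lambda')$, these projections do not depend on our choices, and the situation is symmetric in $X$ and $X'$. The set $X^\infty$ is cut out in a linear space by two quadratic equations in case~(I), and by one in case~(II).

Let $e(s)$ be the dimension of the fiber of $M^\circ$ over $s$, equal to $-\infty$ if the fiber is empty. For a constructible subset $Z\subset S$, we set
\[
H_Z:=\bigsqcup_{i\ge1}\{s\in Z\mid e(s)=i\}\times\Af^{i-1},\qquad H:=H_S,\qquad S_0:=\{s\in S\mid e(s)=0\}.
\]

\begin{coro}\label{cor:open}
Assume that $X$ and $X'$ are adjacent and matched. Then $S_0=S'_0$ and, for any constructible subset $Z\subset S$ outside of which $e=e'$, we have
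\begin{equation}\label{eq:open}
X^\circ\sqcup H'_Z\approx X^{\prime\circ}\sqcup H_Z.
\end{equation}
\end{coro}

\begin{proof}
By Proposition~\ref{prop:key}, the functions $g_{r,N_s}$ and $g'_{r,N_s}$ have the same type over $\k(s)$. Apply Lemma~\ref{lem:zero}(a) for $s\notin Z$ and Lemma~\ref{lem:zero}(b) for $s\in Z$. The equality $S_0=S_0'$ also follows from Lemma~\ref{lem:zero}(a).
\end{proof}

\section{Classes in the Grothendieck ring}\label{sec:class}

For a GM intersection $X$ of expected dimension $n\ge1$, we set
\[
\Psi(X):=[X]+\LL^2[X^\vx]-\LL^{n-1}[M^\sharp]-(1+\LL^2)[\P^{n-2}].
\]

\begin{theo}\label{th:class}
If $X$ and $X'$ are adjacent and matched GM intersections of expected dimensions $n,n'\ge3$, then $\Psi(X)=\Psi(X')$.
\end{theo}

\begin{proof}
Call an expression attached to $X$ \emph{symmetric} if it equals the corresponding expression for $X'$. By Corollary~\ref{cor:open}, $[X^\circ]-[H]$ is symmetric. We compute $[H]$ and then deal with $X^\infty$, recording the piecewise isomorphisms for later use.

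We view elements of $B$ as linear forms on $P\oplus R$. For $s=[r]\in S$, set
\[
B_s:=\{b\in B\mid b|_{N_s}=0\},\qquad B^0_s:=\{b\in B_s\mid b(r)=0\}.
\]
Let $I^0\subset I\subset\P(B)\times S$ be the closed subsets with fibers $\P(B^0_s)\subset\P(B_s)$. Set $\delta:=n-2$ in case~(I) and $\delta:=n-3$ in case~(II). If $B^0_s=B_s$, we have $e(s)=\delta+\dim(B_s)$. Otherwise, $B_s^0$ is a hyperplane in $B_s$ and $e(s)=-\infty$. Comparing fibers over $S$, we obtain, for any $Z$ containing the image of $I$,
\begin{align}
H_Z\sqcup(I\times\Af^{\delta-1})&\approx(Z\times\Af^{\delta-1})\sqcup(I^0\times\Af^\delta)&&\text{if }\delta\ge1,\label{eq:H}\\
H_Z\sqcup J&\approx I^0&&\text{if }\delta=0,\label{eq:H0}
\end{align}
where $J:=\bigsqcup_{d\ge2}\{s\mid\dim(B_s)=d\}\times\P^{d-2}$. Below, we write elements of $B$ as $b=\xi+v_1\wedge\alpha$. Such an element is decomposable if and only if either $\alpha=0$, or $\alpha$ has rank~2 and $\xi$ vanishes on the corresponding 2-dimensional subspace of $V_4$.

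\smallskip\noindent{\em Case \textup{(I)}.}
Let $\Pi_0\subset\Pi\subset\P(B)$ be defined by $\alpha=0$ and $\alpha\alpha=0$ respectively, so that $\Pi_0\subset M^\sharp\subset\Pi$. The set $I$ is defined by $\alpha\wedge u=0$, and $I^0$ by the further equation $\xi u=0$. Projecting to $\P(B)$, we find
\begin{equation}\label{eq:I}
I\approx\bigl(\Pi\sqcup(\Pi_0\times\Af^2)\bigr)\times\P^1,\qquad
I^0\approx\Pi\sqcup(M^\sharp\times\Af^1)\sqcup(\Pi_0\times\Af^2).
\end{equation}
Together with \eqref{eq:H}, this gives
\[
[H]=\LL^{n-1}[M^\sharp]+\LL^{n-3}\bigl([\P^3]-[\Pi]-\LL^2[\Pi_0]\bigr).
\]

Let $N\subset\bw2V_4$ be a subspace with $N^\perp=N$. Set $B_N:=\{b\in B\mid\alpha\in N\}$ and let $Q_N\subset\P(E_{0,N})$ be the zero locus of $g_{0,N}$. The space $E_{0,N}$ has dimension $n-2+\dim(B_N)$, so a hyperplane in $\P(E_{0,N})$ is piecewise isomorphic to
\[
G_N:=\P^{n-4}\sqcup(\P(B_N)\times\Af^{n-3}).
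\]
By Proposition~\ref{prop:key} and Lemma~\ref{lem:zero}(c), we have
\begin{equation}\label{eq:QN}
Q_N\sqcup G'_N\approx Q'_N\sqcup G_N.
\end{equation}
Choose $V_3\subset V_4$. We apply \eqref{eq:QN} to $N_0:=\bw2V_3$ and to the family of subspaces $u\wedge V_4$, for $[u]\in\P(V_3)$. Given $\beta\in\bw2V_4$, the set of $[u]\in\P(V_3)$ such that $\beta\in u\wedge V_4$ is empty unless $\beta\beta=0$. When $\beta\beta=0$, it is a point if $\beta\notin N_0$, a line if $\beta\in N_0\setminus\{0\}$, and a plane if $\beta=0$. The total space of the family $(Q_{u\wedge V_4})$ is therefore piecewise isomorphic to
\[
X^\infty\sqcup(Q_{N_0}\times\Af^1)\sqcup(X^\vx\times\Af^2).
\]
The same remark, applied to $\alpha$, shows that the total space of the family $(G_{u\wedge V_4})$ is piecewise isomorphic to $G\sqcup(G_{N_0}\times\Af^1)$, where
\[
G:=\P^{n-4}\sqcup(\P^{n-4}\times\Af^2)\sqcup(\Pi\times\Af^{n-3})\sqcup(\Pi_0\times\Af^{n-1}).
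\]
With $T:=(Q_{N_0}\sqcup G'_{N_0})\times\Af^1\approx(Q'_{N_0}\sqcup G_{N_0})\times\Af^1$, we obtain
\begin{equation}\label{eq:infI}
X^\infty\sqcup(X^\vx\times\Af^2)\sqcup G'\sqcup T\approx X^{\prime\infty}\sqcup(X^{\prime\vx}\times\Af^2)\sqcup G\sqcup T.
\end{equation}
Thus $[X]+\LL^2[X^\vx]-[H]-[G]$ is symmetric. This expression is $\Psi(X)$, because
\[
\LL^{n-3}[\P^3]+(1+\LL^2)[\P^{n-4}]=(1+\LL^2)[\P^{n-2}].
\]

\smallskip\noindent{\em Case \textup{(II)}.}
The subspace of $B$ where $\xi=0$ is $B\cap B'$; let $t$ be its dimension. The fiber of $I$ over $b\in\P(B)$ is the plane $\Gr(2,\Ker(\xi))$ if $\xi\ne0$, and is $\Gr(2,V_4)$ if $\xi=0$. The fiber of $I^0$ is cut out in it by $\alpha\beta=0$. For $b\notin M^\sharp$, it is respectively a line or a split smooth quadric threefold. For $b\in M^\sharp$, it is a plane or a Schubert divisor. All these fibers are disjoint unions of affine spaces. With $\pi:=[\P^{\ell-1}]+\LL^2[\P^{t-1}]$, we get
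\[
[I]=\pi[\P^2],\qquad[I^0]=\pi[\P^1]+\LL^2[M^\sharp].
\]
The sets $\{s\mid\dim(B_s)=d\}$ are unions of Schubert cells. When $n=3$, the set $S_0$ is the one with $d=0$, and $\LL[J]=[I]-[S]+[S_0]$. When $n\ge4$, the set $S_0$ is empty. Hence \eqref{eq:H} and \eqref{eq:H0} give $[H]=\LL^{n-1}[M^\sharp]+\phi$, where $\phi\in\Z[\LL]$ is the polynomial that satisfies
\[
\phi=\LL^{n-4}\bigl((1+\LL^2)[\P^2]-\pi\bigr)-\LL^{-1}[S_0]\qquad\text{in }\Z[\LL,\LL^{-1}].
\]

The set $X^\infty$ is the projective zero locus of $g_{0,P}$, a form in $n-1+t$ variables, and $g'_{0,P}=\kappa'$. By Proposition~\ref{prop:key}, $g_{0,P}$ has the same type as the pullback of $\kappa'$ to $K'\oplus\k^2$. Lemma~\ref{lem:zero}(c) gives
\begin{equation}\label{eq:infII}
X^\infty\sqcup\P^{\dim(K')}\approx(X^{\prime\vx}\times\Af^2)\sqcup\P^1\sqcup\P^{n-3+t},
\end{equation}
and similarly with $X$ and $X'$ exchanged. Since $\dim(K)=n-5+\ell$, it follows that $[X^\infty]+\LL^2[X^\vx]-[\P^{n-3+t}]-[\P^{n-5+\ell}]$ is symmetric. We add $[X^\circ]-[H]$ to it and use the identity of polynomials
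\[
\phi+[\P^{n-3+t}]+[\P^{n-5+\ell}]-(1+\LL^2)[\P^{n-2}]=[\P^1]-\LL^{-1}[S_0],
\]
which is checked by multiplying by $\LL-1$. Its right side is symmetric, hence so is $\Psi(X)$.
\end{proof}

Varieties of different dimensions can be compared by means of cones. Let $\mathsf C^mX$ be the GM intersection obtained by pulling $\kappa$ back to $K\oplus\k^m$. It has expected dimension $n+m$ and
\begin{equation}\label{eq:cone}
\mathsf C^mX\approx(X\times\Af^m)\sqcup\P^{m-1},\qquad h(\mathsf C^mX)=h(X)+2m,\qquad\Psi(\mathsf C^mX)=\LL^m\Psi(X).
\end{equation}
This operation does not affect $w$.

\begin{coro}\label{cor:class}
Assume that $\k$ is algebraically closed. Let $X$ and $X'$ be any GM intersections with the same $A$, with $\kappa$ and $\kappa'$ non-degenerate, and with expected dimensions $n\ge3$ and $n-2m\ge2$, where $m\ge0$. Then $\Psi(X)=\LL^m\Psi(X')$.
\end{coro}

\begin{proof}
If $\Lambda$ and $\Lambda'$ are adjacent, apply Theorem~\ref{th:class} and Remark~\ref{rem:closed} to $X$ and $\mathsf C^mX'$. Otherwise, we may assume $\Lambda=\bw3V_5$. Choose $[v]\in Y_A^{\ge2}\cap\P(V_5)$. Then $F_v$ is adjacent to both $\Lambda$ and $\Lambda'$, and there is a non-degenerate $\kappa''$ such that $X(A,F_v,\kappa'')$ has expected dimension $n$. We conclude by applying the first case twice.
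\end{proof}

\begin{rema}
For normal lci complex period partners or duals of dimension $n\ge3$, the corollary reads $[X]-[X']=(\#M^\sharp-\#M^{\prime\sharp})\,\LL^{n-1}$. For dual GM surfaces whose Lagrangian contains no decomposable vectors, comparing both with a fourfold gives $\LL([X]-[X'])=0$; compare with \cite{PS,SZ,LS}.
\end{rema}

\section{Piecewise isomorphisms}\label{sec:pw}

\subsection{Period partners and duals}
For smooth GM varieties, the proof of Theorem~\ref{th:class} can be arranged so that only schemes of dimension $<n$ are cancelled. We keep its notation.

\begin{lemm}\label{lem:Pi}
Assume that $A$ contains no decomposable vectors. In case \textup{(I)}, we have $\Pi_0=\emptyset$ and $\dim(\Pi)\le1$. In case \textup{(II)}, we have $t\le1$.
\end{lemm}

\begin{proof}
We have $\Pi_0\subset M^\sharp=\emptyset$ and $\ell\le3$. If $\dim(\Pi)\ge2$, then $\P(B)$ is a plane on which $\alpha$ has constant rank 2. This defines a rank-2 subbundle $\cU$ of the trivial bundle with fiber $V_4$. The section of the ample bundle $\cU^\vee(1)$ defined by $\xi$ must vanish somewhere, and its zeros are in $M^\sharp$, a contradiction. In case (II), $B\cap B'$ lies in $v_1\wedge\bw2V_4$, where decomposable vectors form a quadric hypersurface.
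\end{proof}

\begin{prop}\label{prop:stable}
Let $X$ and $X'$ be adjacent smooth GM varieties of dimensions $n\ge3$ and $n-2m\le n$, with $w(X,X')=0$. In case \textup{(II)}, assume moreover $m=t=0$ and $\ell,\ell'\le2$. There is a scheme $T$ of dimension $<n$ such that
\[
X\sqcup T\approx(X'\times\Af^m)\sqcup C_{n,m}\sqcup T.
\]
\end{prop}

\begin{proof}
The Lagrangian $A$ contains no decomposable vectors, so $\dim(X')\ge2$. The cone $\mathsf C^mX'$ is matched with $X$ and has expected dimension $n-m\ge3$. By Theorem~\ref{th:class} and \eqref{eq:cone}, the two sides of \eqref{eq:main} have the same class.

Write $Y\sim Y'$ if $Y\sqcup D\sqcup T\approx Y'\sqcup D'\sqcup T$ for some schemes $D$, $D'$, $T$ of dimension $<n$, with $D$ and $D'$ disjoint unions of affine spaces. This is an equivalence relation compatible with disjoint unions. It allows us to ignore affine spaces of dimension $<n$ and to cancel any scheme of dimension $<n$. If moreover $[Y]=[Y']$, then $[D]=[D']$, hence $D\simeq D'$. It is therefore enough to prove $X\sim X'$ when $m=0$, and $X\sim\mathsf C^mX'\sqcup\Af^n$ when $m>0$. In the rest of the proof, we replace $X'$ with $\mathsf C^mX'$.

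\smallskip\noindent{\em Case \textup{(I)}.}
If $m=0$, let $Z$ be the union of the images of $I$ and $I'$. It has dimension $\le2$ by \eqref{eq:I} and Lemma~\ref{lem:Pi}, and $e=e'=n-2$ outside of $Z$. If $m>0$, let $Z=\P^3$. By \eqref{eq:H}, \eqref{eq:I}, and Lemma~\ref{lem:Pi}, we have
\[
H_Z\sqcup(\Pi\times\Af^{n-3})\sim Z\times\Af^{n-3},\qquad H'_Z\sqcup(\Pi'\times\Af^{n-m-3})\sim Z\times\Af^{n-m-3}.
\]
The scheme $T$ in \eqref{eq:infI} has dimension $<n$. Indeed, $\P(B'_{N_0})\subset\Pi'$ gives $\dim(G'_{N_0})\le n-2$. Also $\dim(Q_{N_0})\le n-2$, because $Q_{N_0}\subset X$ has degree $\le2$, whereas $X_{\bar\k}$ has degree~10 and Picard group generated by the hyperplane class (\cite[Lemma~2.29]{DK1}). Since $X^\vx=\emptyset$ and $X^{\prime\vx}=\P^{m-1}$, the relation \eqref{eq:infI} gives
\[
X^\infty\sqcup(\Pi'\times\Af^{n-m-3})\sim X^{\prime\infty}\sqcup(\Pi\times\Af^{n-3}).
\]
Adding \eqref{eq:open}, we obtain
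\[
X\sqcup(Z\times\Af^{n-m-3})\sim X'\sqcup(Z\times\Af^{n-3}).
\]
If $m=0$, we cancel $Z\times\Af^{n-3}$. If $m>0$, this reads $X\sim X'\sqcup\Af^n$.

\smallskip\noindent{\em Case \textup{(II)}.}
Here $I\approx\P(B)\times\P^2$ and $I^0\approx\P(B)\times\P^1$, and $J$ is at most a point. The union $Z$ of the images of $I$ and $I'$ has dimension $\le3$, and $e=e'$ outside of it. By \eqref{eq:H} and \eqref{eq:H0}, we have $H_Z\sim Z\times\Af^{n-4}\sim H'_Z$, and these schemes have dimension $<n$. Thus \eqref{eq:open} gives $X^\circ\sim X^{\prime\circ}$. Finally, \eqref{eq:infII} gives $X^\infty\sim\emptyset\sim X^{\prime\infty}$.
\end{proof}

We can now prove our main result.

\begin{theo}\label{th:main}
Let $X$ and $X'$ be smooth complex GM varieties of dimensions $n\ge3$ and $n-2m$, where $m\ge0$. If their Lagrangians are isomorphic or dual, then
\[
X\approx(X'\times\Af^m)\sqcup C_{n,m}.
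\]
In particular, smooth complex period partners or duals of dimension $\ge3$ are piecewise isomorphic.
\end{theo}

\begin{proof}
Smooth complex GM varieties are unirational in dimensions 3 and 4 (see \cite[Section~4.2]{D}) and rational in dimensions 5 and 6 (\cite[Proposition~4.2]{DK1}). By Proposition~\ref{prop:cancel}, we may therefore take $T=\emptyset$ in Proposition~\ref{prop:stable}. The condition on $w$ is automatic by Remark~\ref{rem:closed}.

Write $X$ and $X'$ with the same $A$. If $\Lambda=\Lambda'$, then $\dim(K)=\dim(K')$ by parity, and $X\simeq X'$. If $\Lambda$ and $\Lambda'$ are distinct and of the same kind, we apply case (I) of Proposition~\ref{prop:stable}.

Assume that they are of different kinds, with $\Lambda$ of the first kind. There are a hyperplane $V_5$ and a vector $v\in V_5$ such that $A\cap(v\wedge\bw2V_5)=0$ and
\[
\dim(A\cap\bw3V_5)=\dim(A\cap F_v)=\begin{cases}2&\text{if }n\le4,\\0&\text{if }n\ge5.\end{cases}
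\]
For $n\le4$, this is \cite[Lemma~B.5]{DK1}; for $n\ge5$, a general flag will do. Let $X_1$ and $X_2$ be the smooth GM varieties of dimension $n$ defined by $\bw3V_5$ and $F_v$. Case (II) of Proposition~\ref{prop:stable} gives $X_1\approx X_2$. We have already proved $X\approx X_1$ and $X_2\approx(X'\times\Af^m)\sqcup C_{n,m}$.
\end{proof}

\subsection{The converse in even dimensions}
In this subsection, $\k=\C$ and $n\in\{4,6\}$. Let $H^n(X,\Z)_{00}$ be the orthogonal of the classes coming from the Grassmannian. It is a lattice of rank 22 whose isometry class only depends on $n$. Its period point is that of the double EPW sextic of $A$ (\cite[Section~5]{DK2}). The period map of Lagrangians without decomposable vectors is an open embedding (\cite{O2}, based on Verbitsky's Torelli theorem). Its target is the quotient of the period domain by a subgroup of index 2 in the isometry group of the lattice, and the residual involution corresponds to $A\mapsto A^\perp$ (\cite{O1}). Therefore, \emph{if $H^n(X,\Z)_{00}$ and $H^n(X',\Z)_{00}$ are Hodge isometric, $X$ and $X'$ are period partners or dual.} Since the period map is dominant, the only endomorphisms of this Hodge structure are the integers when $X$ is very general.

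\begin{theo}\label{th:converse}
Let $X$ be a very general GM variety of dimension $n\in\{4,6\}$ and let $X'$ be any smooth GM variety of dimension $n$. The following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $X$ and $X'$ are period partners or dual;
\item[\rm(ii)] $X$ and $X'$ are piecewise isomorphic;
\item[\rm(iii)] $[X]=[X']$ in $K_0(\mathrm{Var}_\C)$.
\end{itemize}
\end{theo}

\begin{proof}
By Theorem~\ref{th:main}, it remains to show that (iii) implies (i). We follow a method of Efimov (\cite{E}). By \cite{Bi}, $K_0(\mathrm{Var}_\C)$ is generated by smooth projective varieties, subject to the blow-up relations. Condition (iii) therefore gives an isomorphism of integral Hodge structures $H^n(X,\Z)\oplus U\simeq H^n(X',\Z)\oplus U$ for some $U$, where all groups are taken modulo torsion.

Set $T:=H^n(X,\Z)_{00}$ and $T':=H^n(X',\Z)_{00}$. Since $T$ is polarized and $\End(T)=\Z$, its rational Hodge structure is simple. For an integral Hodge structure $U$, consider the rank of $\Hom(T,U)$ and the order of the torsion of the cokernel of $\Hom(T,U)\otimes T\to U$. The first number is additive and the second is multiplicative in direct sums. Both equal 1 for $H^n(X,\Z)$, hence also for $H^n(X',\Z)$. So $T$ embeds in $H^n(X',\Z)$ as a saturated Hodge substructure, which must be $T'$. Since $\End(T)=\Z$, this isomorphism multiplies the intersection form by a positive rational number. That number is 1 because the discriminants agree, and (i) follows.
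\end{proof}

\begin{prop}\label{prop:counter}
For each $n\in\{4,6\}$, there are piecewise isomorphic smooth GM varieties of dimension $n$ which are neither period partners nor dual.
\end{prop}

\begin{proof}
Let $X=X(A,\Lambda,\kappa)$ be a smooth GM surface without curves of degree $\le5$, where $\Lambda=\bw3V_5$. We claim that $A$ contains no decomposable vectors and that $\Lambda$ is the only Pl\"ucker Lagrangian meeting $A$ in dimension 3.

A decomposable vector of $B$ would lie in $\bw3V_4$ for some $V_4\subset V_5$, and would vanish on $\bw2V_4$. Then $X\cap\P(\bw2V_4\oplus K)$ would be cut out by two quadrics in a linear space of dimension $\ge3$, which is impossible. So $M^\sharp=\emptyset$, the Lagrangian $A$ contains no decomposable vectors, $\ell=3$, and $K=0$. Suppose that $\ell'=3$ for some $\Lambda'\ne\Lambda$. The image of $B'$ in $W$ lies in $P$, and $q$ vanishes on it by \eqref{eq:qq}. By Lemma~\ref{lem:Pi}, its projectivization is a plane in $\P(\bw2V_4)$ in case~(I), so that $X$ contains a conic. In case~(II), it contains a line, which lies on $X$. In case~(III), the image is 3-dimensional and lies in the kernel of $q$. Then $q$ vanishes on a $\P^4\subset\P(W)$, which meets $X$ in a curve of degree $\le5$. This proves the claim.

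Now take a very general K3 surface $X$ whose Picard lattice has a basis $D_1,D_2$ with $D_1^2=D_2^2=10$ and $D_1\cdot D_2=20$. There are no $(-2)$-classes, so we may assume that $D_1$ and $D_2$ are ample. All intersection numbers are divisible by 10, so $D_i$ is not a sum of two non-zero effective divisors. By \cite[Theorem~2.16]{DK1}, each $(X,D_i)$ is a GM surface, and the claim applies to its Lagrangian $A_i$. By Theorem~\ref{th:main}, smooth GM varieties of dimension $n$ with Lagrangians $A_1$ and $A_2$ are piecewise isomorphic.

If $A_2$ were isomorphic to $A_1$ or $A_1^\perp$, the claim would give $(X,D_1)\simeq(X,D_2)$. But an automorphism of $X$ acts by $\pm1$ on the transcendental lattice, hence also on the discriminant group of $\Pic(X)$, which contains $\frac1{10}\Pic(X)/\Pic(X)$. It cannot take $D_1$ to $D_2$.
\end{proof}

\section{Birationalities}\label{sec:bir}

\subsection{Singular GM varieties}
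In this subsection, $\k=\C$.

\begin{theo}\label{th:sing}
Let $X$ and $X'$ be normal lci complex GM varieties of dimension $n$. If they are period partners, or if they are dual and $n\ge3$, they are birational.
\end{theo}

We begin with some preparations for the case $n\ge3$, where we have to pass through GM intersections that may be reducible. Fix the Lagrangian $A$ of $X$. For every Pl\"ucker Lagrangian $\Lambda$ with $\ell\ge5-n$, let $X_\Lambda$ be the GM intersection of expected dimension $n$ with $\kappa$ non-degenerate. Any two of these are matched. We call such a $\Lambda$ {\sf admissible} if $\dim(M^\sharp)\le1$, and {\sf good} if $M^\sharp$ is finite and $\ell\le6-n$. By Lemma~\ref{lem:hull}, $X$ and $X'$ come from good Pl\"ucker Lagrangians.

By Corollary~\ref{cor:class}, $\Psi(X_\Lambda)=\Psi(X)$. Taking Poincar\'e polynomials, we see that $X_\Lambda$ has dimension $n$ if $\Lambda$ is admissible, so that $M$ has dimension $n+1$. We also see that $X_\Lambda$ is irreducible if $\Lambda$ is good.

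For a scheme $Y$ of dimension $\le n$, let $\{Y\}$ be the sum of its \emph{irrational} $n$-dimensional reduced components, in the free abelian group on birational classes. It is invariant under piecewise isomorphisms.

\begin{lemm}\label{lem:Hbir}
Let $\Lambda$ be admissible and let $H$ be defined as in Section~\ref{ss:fibers} by means of an adjacent $\Lambda'$. Then $\dim(H)\le n$ and $\{H\}$ does not depend on $\Lambda'$. It vanishes if $\Lambda$ is good.
\end{lemm}

\begin{proof}
The product $H\times\Af^1$ is piecewise isomorphic to the part of $M^\circ$ where $e\ge1$. So $\dim(H)\le n$, and the $n$-dimensional components of $H$ correspond to the components $M_i$ of $M$ whose generic point lies in that part. Let $\Sigma_i\subset S$ be the closure of the image of $M_i$. Then $M_i$ is birational to $\Sigma_i\times\Af^{e_i}$ for some $e_i\ge1$, and the corresponding component of $H$ is birational to $\Sigma_i\times\Af^{e_i-1}$. The remaining components of $M$ are rational. Indeed, those in $\{r=0\}$ are quadrics or linear spaces, and those with $e=0$ are birational to $S$, because $n+1\ge\dim(S)$.

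If $\dim(\Sigma_i)\ge3$, then $\Sigma_i$ is rational. This is clear unless $\Sigma_i$ is a divisor in $\Gr(2,V_4)$. In that case, being a linear projection of $M_i$, it has degree $\le5$, so it is a hyperplane section or a quadratic section. A quadratic section of a smooth quadric is not a cone, and an integral intersection of two quadrics in $\P^5$ which is not a cone is rational.

It follows that every component $M_i$ of $M$ is stably birational to a surface $T_i$, and that $\{H\}=\sum_i\{T_i\times\P^{n-2}\}$. Stably birational complex surfaces are birational, so this sum only depends on $M$. The last assertion follows from Lemma~\ref{lem:hull}.
\end{proof}

For admissible $\Lambda$, we set $\gamma(\Lambda):=\{X_\Lambda\}-\{H\}$.

\begin{lemm}\label{lem:gamma}
Let $\Lambda$ and $\Lambda'$ be admissible. We have $\gamma(\Lambda)=\gamma(\Lambda')$ in each of the following cases:
\begin{itemize}
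\item[\rm(a)] they are adjacent and of different kinds;
\item[\rm(b)] they are of the same kind, and some Pl\"ucker Lagrangian of that kind is good.
\end{itemize}
\end{lemm}

\begin{proof}
For adjacent $\Lambda$ and $\Lambda'$, Corollary~\ref{cor:open} gives
\[
\gamma(\Lambda)-\{X_\Lambda^\infty\}=\gamma(\Lambda')-\{X_{\Lambda'}^\infty\}.
\]
In case (II), the components of $X_\Lambda^\infty$ and $X^\infty_{\Lambda'}$ are quadrics or linear spaces. This proves (a).

In case (I), $X_\Lambda^\infty=X_\Lambda\cap\P(\bw2V_4\oplus K)$ is cut out by two quadrics. If $\Lambda$ is good and this set has dimension $n$, the reduced variety underlying $X_\Lambda$ has degree at most 4 and dividing 10, so it is rational. Thus $\{X_\Lambda^\infty\}=0$, and $\gamma$ is constant on good Pl\"ucker Lagrangians of a given kind.

Now let $\Lambda=\bw3V_5$ be admissible. A component of $X_\Lambda$ which lies in $\P(\bw2V_4\oplus K)$ for two different $V_4\subset V_5$ is a component of $X_\Lambda\cap\P(\bw2V_3\oplus K)$ for some $V_3$, hence is a quadric or a linear space. So $\{X_\Lambda^\infty\}=0$ for all but finitely many $V_4$. The good hyperplanes $V_5'$ form an open subset of $Y_{A^\perp}^{\ge5-n}$, which has dimension $\ge2$ if it is non-empty. The hyperplanes containing a given $V_4$ form a line. Hence $\gamma(\Lambda)=\gamma(\bw3V'_5)$ for some good $V'_5$, and (b) follows.
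\end{proof}

\begin{lemm}\label{lem:finite}
If $X$ is a normal lci GM threefold, $F_v$ is admissible for all but finitely many $[v]\in Y_A^{\ge2}$.
\end{lemm}

\begin{proof}
Here $A$ is the Lagrangian of $X$, so that $X=X(A,\bw3V_5,\kappa)$. Set $\Theta:=\P(A)\cap\Gr(3,V_6)$. The subset $M^\sharp=\{V_3\in\Theta\mid V_3\subset V_5\}$ is finite. Let $V_3\in\Theta\setminus M^\sharp$ and choose $\Lambda^c=F_v$ with $v\in V_3\setminus V_5$. The point $\bw2(V_3\cap V_5)$ of $M$ is in the kernel of $q+\kappa$, so it is singular on $X$. This defines a map $\sigma\colon\Theta\setminus M^\sharp\to\Sing(X)$. Its fiber over $V_2$ is the complement, in the linear space $\P(A\cap(\bw2V_2\wedge V_6))$, of a hyperplane contained in $M^\sharp$. So the fibers have dimension $\le1$. Since $X$ is normal, we get $\dim(\Theta)\le2$.

If $F_v$ is not admissible, there is therefore a 2-dimensional component of $\Theta$ all of whose members contain $v$. If this happens for infinitely many $[v]$, all members of some such component $\Theta_1$ contain a fixed $V_2$. Then $\Theta_1$ lies in the linear space $\P(A\cap(\bw2V_2\wedge V_6))\subset\Theta$, hence is a plane. If $V_2\subset V_5$, this plane meets $M^\sharp$ in at least a line. If $V_2\not\subset V_5$, the map $\sigma$ is defined and injective on it. Both are impossible.
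\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th:sing}}]
Assume first $n\ge3$. It is enough to prove $\{X\}=\{X'\}$, that is, that $\gamma$ takes the same value on the two corresponding good Pl\"ucker Lagrangians. For period partners, this is Lemma~\ref{lem:gamma}(b). For duals, there are good Pl\"ucker Lagrangians of both kinds. By Lemma~\ref{lem:gamma}, we only need to find $v\in V_5$ with $\bw3V_5$ and $F_v$ admissible.

If $n=3$, we take for $V_5$ the hyperplane that defines $X$. The set $Y_A^{\ge2}\cap\P(V_5)$ is infinite, and Lemma~\ref{lem:finite} provides $v$. If $n\ge4$, the good $V_5$ and the good $[v]$ form non-empty locally closed sets whose components have dimension $\ge4$. Fix a component of the first set. At most one point of $\P(V_6)$ lies on all of its members. Choose an irreducible projective curve in $\P(V_6)$ which avoids that point and whose points are good with finitely many exceptions. A general $V_5$ in our component misses the exceptions, so it meets the curve in a good point.

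Assume now that $X$ and $X'$ are non-birational period partners of dimension $n\le2$. Then $\Lambda\neq\Lambda'$ and we are in case (I). The sets $X^\circ$ and $X^{\prime\circ}$ are non-empty for degree reasons. Since $M$ is irreducible of dimension $n+1$, the scheme $H$ has dimension $\le n$ and at most one component of dimension $n$, which is stably birational to $\overline M$. By \eqref{eq:open}, $X$ must be birational to that component, and similarly for $X'$. If $\ell\le3$, then $\overline M$ is stably rational by Lemma~\ref{lem:hull}. If $\ell=4$, it is a normal quintic del Pezzo surface (see the proof of \cite[Proposition~2.22]{DK1}), hence is rational. If $\ell=5$, it is a curve of genus~1. When $n=1$, this contradicts the fact that $X$ has genus 6. When $n=2$, we have $\ell,\ell'\le4$, so both $X$ and $X'$ are rational, again a contradiction.
\end{proof}

\subsection{Non-closed fields}
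We return to an arbitrary field $\k$ of characteristic zero.

\begin{rema}\label{rem:real}
The birationality theorem fails over $\R$ in each dimension $n\in\{3,4,5,6\}$. Take a smooth $n$-dimensional linear section of $\Gr(2,5)$ with a real point, and a general positive definite form $q$ on its span. The double covers $q+y^2=0$ and $q-y^2=0$ are smooth GM varieties with the same Lagrangian. Only the second has real points, so they are not birational over $\R$.
\end{rema}

\begin{theo}\label{th:field}
Let $X=X(A,\Lambda,\kappa)$ and $X'=X(A,\Lambda',\kappa')$ be smooth GM varieties of the same dimension $n\ge3$ over $\k$, with $w(X,X')=0$.
\begin{itemize}
\item[\rm(a)] If $\Lambda$ and $\Lambda'$ are of the same kind, $X$ and $X'$ are birational over $\k$ and $[X]=[X']$. If moreover $X$ is unirational over $\k$, they are piecewise isomorphic.
\item[\rm(b)] If $\Lambda$ and $\Lambda'$ are of different kinds, $\LL^2([X]-[X'])=0$. If moreover $X$ contains a line defined over $\k$, then $X$ and $X'$ are birational over $\k$ and $[X]=[X']$.
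\end{itemize}
\end{theo}

\begin{proof}
(a) If $\Lambda=\Lambda'$, then $\tau=0$, so $\kappa\simeq\kappa'$ and $X\simeq X'$. Otherwise, apply Propositions~\ref{prop:stable} and~\ref{prop:cancel}.

(b) Let $X_1$ be any GM intersection with Lagrangian $A$, expected dimension $n$, and non-degenerate $\kappa_1$. Since $\ell_1\le3$, we have $\dim(X_1^\vx)\le n-4$, and Corollary~\ref{cor:class} shows that $X_1$ is geometrically irreducible of dimension $n$. Its linear section $X_1\cap\P(A/B_1)$ is a smooth variety of degree 10, so $X_1^\circ$ is never empty. Moreover, all $n$-dimensional components of $H_1$ are rational over $\k$, by \eqref{eq:H} and \eqref{eq:H0}. Indeed, by Lemma~\ref{lem:Pi}, the scheme $I^0\times\Af^\delta$ has dimension $<n$ in case (I), and is piecewise a union of affine spaces of dimension $\le n$ in case (II). By \eqref{eq:open}, any two such GM intersections which are adjacent and matched are therefore birational.

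Together with Theorem~\ref{th:class}, this settles the case where $X$ and $X'$ are adjacent. Otherwise, we are in case (III), with $\Lambda=\bw3V_5$, and $v_1\in V_5\setminus\{0\}$ can be chosen freely. Let $X'':=X(A,F_{v_1},\kappa'')$, with $\kappa''$ non-degenerate. It is adjacent to $X$ and to $X'$. Apply Proposition~\ref{prop:key} to $X$ and $X'$, with $N=\{\beta=0\}$ and $N^\perp=\{\xi=0\}$. The form $g$ is induced by $\xi u+\kappa$ on $\{\beta=0\}$, the form $g'$ is induced by $-\alpha\beta+\kappa'$ on $\{\xi=0\}$, and $w(g)=w(g')$. By Definition~\ref{def:matched}, we obtain
\[
w(X,X'')=w(g)-w(\kappa'')=w(g')-w(\kappa'')=w(X',X'').
\]
For the pair $(X,X'')$, the form $g$ is $g_{0,P}$, so Proposition~\ref{prop:key} also gives $h(g)=n-1+\ell''$. If $g$ vanishes on a subspace of dimension $j$, its anisotropic part has rank $\le h(g)-2j$. We can then choose $\kappa''$ of rank $h(g)-2j$ with $w(\kappa'')=w(g)$, and $X''$ has expected dimension $n+4-2j$.

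With $j=0$, Theorem~\ref{th:class} and \eqref{eq:cone} give $\LL^2\Psi(X)=\Psi(X'')=\LL^2\Psi(X')$. If $X$ contains a line, its image in $\Gr(2,V_5)$ is a pencil of subspaces with a common vector, which we take for $v_1$. The line then lies in $\{\beta=0\}$, so we can take $j=2$. In this case, $X''$ is matched with both $X$ and $X'$, and we conclude by the first paragraph and Theorem~\ref{th:class}.
\end{proof}

We do not know whether the assumption about the line can be removed.

\appendix
\section{Quadratic functions}\label{app:quad}

Let $E$ be an affine space over a field of characteristic zero, possibly empty, with direction $\vec E$. A {\sf quadratic function} on $E$ is a polynomial function $g$ of degree $\le2$. Its quadratic part is a form $g_2$ on $\vec E$. We say that $g$ is {\sf centered} if $dg$ vanishes at some point of $E$. The value $c(g)$ of $g$ at such a point does not depend on the point. We then let $w(g)$ be the Witt class of $g_2$ and we define the {\sf weight}
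\[
h(g):=\dim(E)+\dim(\Ker(g_2))=\rank(g_2)+2\dim(\Ker(g_2)).
\]
Pulling back by an affine surjection with $j$-dimensional fibers preserves centeredness, $c$, and $w$, and it adds $2j$ to $h$. Two quadratic functions have the {\sf same type} if neither is centered, or if both are and they have the same $c$, $w$, and $h$.

The first lemma is an algebraic form of the principle of stationary phase.

\begin{lemm}\label{lem:phase}
Let $D\subset\vec E$ be a subspace and let $Z:=\{x\in E\mid dg_x|_D=0\}$ be the critical locus of $g$ in the direction $D$. Then $g$ is centered if and only if $g|_Z$ is. In that case,
\[
c(g)=c(g|_Z),\qquad w(g)=w(g|_Z)+w(g_2|_D),\qquad h(g)=h(g|_Z)+\rank(g_2|_D).
\]
\end{lemm}

\begin{proof}
A critical point of $g$ lies in $Z$ and is critical for $g|_Z$. Conversely, let $z$ be a critical point of $g|_Z$ and let $b$ be the symmetric bilinear form of $g_2$. The form $dg_z$ vanishes on $\vec Z=D^\perp$, so it equals $-2b(d,\cdot)$ for some $d\in D$. Then $z+d$ is critical for $g$.

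It remains to compare $g_2$ and $g_2|_{D^\perp}$. Splitting off a maximal non-degenerate subspace of $D$, we may assume $g_2|_D=0$. Let $i$ be the dimension of $D/(D\cap\Ker(g_2))$. Then $D^\perp$ has codimension $i$ and the kernel of $g_2|_{D^\perp}$ is $D+\Ker(g_2)$, so the weights agree. The non-degenerate parts differ by $i$ hyperbolic planes.
\end{proof}

The second lemma is a piecewise version of hyperbolic reduction (compare with \cite{KS}).

\begin{lemm}\label{lem:zero}
Let $g$ and $g'$ be quadratic functions of the same type, on affine spaces of dimensions $e$ and $e'$ \textup{(}possibly $-\infty$\textup{)}, with zero loci $Z(g)$ and $Z(g')$.
\begin{itemize}
\item[\rm(a)] If $e=e'$, then $Z(g)\simeq Z(g')$. If $e=0$, then $e'=0$.
\item[\rm(b)] We have $Z(g)\sqcup\Af^{e'-1}\approx Z(g')\sqcup\Af^{e-1}$.
\item[\rm(c)] If $g$ and $g'$ are quadratic forms, with projective zero loci $Q$ and $Q'$, we have $Q\sqcup\P^{e'-2}\approx Q'\sqcup\P^{e-2}$.
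\end{itemize}
\end{lemm}

\begin{proof}
If $g$ is not centered and $E\ne\emptyset$, the derivative of $g$ along some vector of $\Ker(g_2)$ is a non-zero constant. Hence $e\ge1$ and $Z(g)\simeq\Af^{e-1}$. This settles the non-centered case.

Assume that $g$ and $g'$ are centered. Then $e=0$ is equivalent to $h(g)=0$, hence to $e'=0$. For the rest, we may assume $j:=e-e'\ge0$. The equality of the weights gives $\rank(g_2)=\rank(g'_2)+2j$ and $\dim(\Ker(g'_2))=\dim(\Ker(g_2))+j$. By Witt's theorem, there are coordinates in which
\[
g(x,y,z)=f(z)+x_1y_1+\dots+x_jy_j,\qquad g'(y,z)=f(z).
\]
The part of $Z(g)$ where $x=0$ is $Z(g')$. The rest maps to $\Af^j\setminus\{0\}$ with fibers $\Af^{e'-1}$, so it is piecewise isomorphic to $\Af^{e-1}\setminus\Af^{e'-1}$. Similarly, $Q\setminus Q'\approx\P^{j-1}\times\Af^{e'-1}\approx\P^{e-2}\setminus\P^{e'-2}$.
\end{proof}

\section{Cancellation for unirational varieties}\label{app:cancel}

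Relations of the form $X\sqcup T\approx Y\sqcup T$ with $\dim(T)<\dim(X)$ are closely related to the truncated Grothendieck groups studied in \cite{LS}. We show that $T$ can be removed when $X$ is unirational, because $X$ then has room for a copy of $T$.

\begin{lemm}\label{lem:move}
Let $X$ be a variety of dimension $n$ which is unirational over $\k$. Let $Z\subset X$ be a constructible subset and let $T$ be a scheme, both of dimension $<n$. Then $T$ is piecewise isomorphic to a constructible subset of $X\setminus Z$.
\end{lemm}

\begin{proof}
By Noetherian induction, enlarging $Z$ at each step, it is enough to embed a dense open subset of an integral $T$ in $X\setminus Z$. Since $T$ is birational to a hypersurface, we may assume that it is a proper closed subvariety of $\Af^n$. There is a finite \'etale morphism $\pi\colon U\to X_1$, where $U\subset\Af^n$ and $X_1\subset X$ are dense open subsets and $X_1\cap Z=\emptyset$.

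Fix $t\in T(\bar\k)$. Consider the affine transformations $g$ of $\Af^n$ such that $gt\in U$ and $gT$ contains no other geometric point of the fiber of $\pi$ through $gt$. This is an open condition, because the complement of the diagonal in $U\times_{X_1}U$ is finite over $U$. It is satisfied by a general $g$ taking $t$ to a given point of $U$, because the affine group is 2-transitive. Since $\k$ is infinite, it is satisfied by some $g$ defined over $\k$. The finite morphism $gT\cap U\to X_1$ then has a geometric fiber equal to one reduced point. By Nakayama's lemma, it is an immersion on a dense open subset.
\end{proof}

\begin{prop}\label{prop:cancel}
Let $X$ be a variety which is unirational over $\k$. If $X\sqcup T\approx Y\sqcup T$ and $\dim(T)<\dim(X)$, then $X\approx Y$.
\end{prop}

\begin{proof}
Let $\varphi\colon X\sqcup T\to Y\sqcup T$ be a piecewise isomorphism. Set $Z:=X\cap\varphi^{-1}(T)$ and $Z':=Y\cap\varphi(T)$. Then $\varphi$ gives $X\setminus Z\approx Y\setminus Z'$ and $Z\sqcup T\approx Z'\sqcup T$. By Lemma~\ref{lem:move}, $X\setminus Z\approx C\sqcup T$ for some $C$. Therefore,
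\[
X\approx C\sqcup T\sqcup Z\approx C\sqcup T\sqcup Z'\approx Y.\qedhere
\]
\end{proof}

\end{document}
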